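# Polishchuk's commutation relations for families of singular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polishchuk showed that a Lie algebra of differential operators acts on the Chow groups of the relative symmetric powers of a family of smooth curves. We extend his operators and relations to the relative Hilbert schemes of any family of reduced curves with planar singularities. The Weyl algebra is replaced by the free algebra on two generators. For curves in a family of surfaces, the relations are those of a deformed double current algebra. For curves on a symplectic surface, and for any single curve, they again define a Lie algebra action. As an application we obtain a hard Lefschetz theorem for Chow groups of compactified Jacobians.

## 1. Introduction

We work over an algebraically closed field of any characteristic. A *planar family* is a flat projective morphism $\pi:C\to S$ whose fibres are reduced curves of embedding dimension at most 2. The base $S$ is connected and quasi-projective, and may be singular. Let $C^{[n]}$ be the relative Hilbert scheme, and put
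$$\mathbb F=\bigoplus_{n\ge0}\mathrm{CH}_*(C^{[n]}),\qquad K=c_1(\omega_{C/S}).$$

Let $A^*(C)$ be the operational Chow ring. We use that its elements commute with other operational classes. This holds if $C$ is nonsingular, in characteristic zero, or with rational coefficients. Outside the first two cases, statements involving $A^*(C)$ are meant rationally.

### Known results

For smooth $\pi$ and $S$, Polishchuk [P1, Theorem 0.1] defined operators $P_{m,k}(a)$, which remove $k$ copies of a point and add $m$ copies of it. He proved
$$[P_{m,k}(a),P_{m',k'}(a')]=\sum_{i\ge1}i!\left(\tbinom ki\tbinom{m'}i-\tbinom mi\tbinom{k'}i\right)P_{m+m'-i,\,k+k'-i}\big(aa'(-K)^{i-1}\big).\tag{1}$$
This is the bracket $\frac1h[x^my^k,x^{m'}y^{k'}]$ in the Weyl algebra $yx-xy=h$, with $h=-K$. The sequel [MP] and the Yangian action on Quot schemes [MN] also assume that the curves are smooth.

For singular curves the best results I know are the following.

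* Rennemo [R] (integral curves) and Kivinen [K] (reduced curves) constructed operators that add or remove one point, and proved Weyl algebra relations for them. This corresponds to $m+k\le1$.
* Cherednik and Coulomb branch algebras act on the equivariant homology of punctual Hilbert schemes of a single germ [GK, GSV].
* In cohomology, Hecke operators give Hamiltonian and $W$-algebra actions for moduli of sheaves on surfaces [HMMS, MMSV].
* Yuan [Y] constructed an $\mathfrak{sl}_2$-action on the cohomology of the compactified Jacobian of an integral locally planar curve.

### New results

For $f\in\mathbb Q[x,y]$, let $\hat f\in\mathbb Q\langle x,y\rangle$ be its symmetrization, obtained by averaging each monomial over all orderings of its letters. Define a derivation $D_f$ of the free algebra by
$$D_f(x)=\widehat{\partial_yf},\qquad D_f(y)=-\widehat{\partial_xf}.$$

**Theorem A.** *For every planar family there are canonical operators $P_w(a)$ on $\mathbb F$, additive in $w\in\mathbb Z\langle x,y\rangle$ and in $a\in A^*(C)$, with the following properties. Put $T_f=P_{\hat f}$.*

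1. *For all $f,w,a,a'$, one has on $\mathbb F_{\mathbb Q}$*
$$[T_f(a),P_w(a')]=P_{D_fw}(aa').\tag{2}$$
*This holds on the level of correspondences. For $f=x^m$ and $f=y^m$, $m\ge1$, it holds with integer coefficients.*
2. *If $\pi$ is smooth, then $P_{x^my^k}(a)=P_{m,k}(a)$ and $P_{u(yx-xy)v}(a)=-P_{uv}(Ka)$.*

The derivation $D_f$ induces $\frac1h\operatorname{ad}\hat f$ on the Weyl algebra. So for smooth families, (2) is exactly (1) with rational coefficients. Relation (1) fails for the operators $P_{x^my^k}$ as soon as nodal fibres are allowed (Example 6).

The next theorem expresses (2) through the $T_f$ alone. A *planar structure* is a surjection $\Omega\to\Omega_{C/S}$ from a rank two vector bundle. For example, if $C$ lies in a smooth family of surfaces $X/S$, one can take $\Omega=\Omega_{X/S}|_C$. Put $\kappa=c_1(\Omega)$ and $c=c_2(\Omega)$. A planar structure defines a product $\star$, which composes two operators and makes them act at the same point (§5).

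On the algebraic side, consider the Dunkl operators in $N$ variables,
$$y_i=-\varepsilon_1\partial_i+\varepsilon_2\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},$$
and the operators $t_f=-\varepsilon_2\sum_i\hat f(x_i,y_i)$ on symmetric polynomials. Fix a total order on the monomials of $\mathbb Q[x,y]$.

**Theorem B.** *There are unique polynomials $\gamma^{f_1\dots f_r}_{f,f'}\in\mathbb Q[\kappa,c]$, indexed by monomials $f_1\le\dots\le f_r$ with $r\ge1$ and almost all zero, such that for all $N$*
$$[t_f,t_{f'}]=\varepsilon_1\varepsilon_2\sum\gamma^{f_1\dots f_r}_{f,f'}(\varepsilon_1+\varepsilon_2,\varepsilon_1\varepsilon_2)\;t_{f_1}\cdots t_{f_r}.$$
*For every planar family with a planar structure,*
$$[T_f(a),T_{f'}(a')]=\sum(T_{f_1}\star\dots\star T_{f_r})\big(\gamma^{f_1\dots f_r}_{f,f'}(\kappa,c)\,aa'\big).$$

The $\gamma$ are the structure constants of the spherical Cherednik algebra for large $N$, known as a deformed double current algebra [EKR]. The new assertion is the geometric one.

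Define the Moyal bracket by $[\hat f,\hat f']=h\,\widehat{\{f,f'\}_h}$ in the Weyl algebra. It depends only on $h^2$. At $h=0$ it is the Poisson bracket $\{f,f'\}=\partial_yf\,\partial_xf'-\partial_xf\,\partial_yf'$.

**Corollary C.** *Suppose $C/S$ has a planar structure with $\det\Omega$ torsion, as does any family of reduced curves on a K3, abelian or Enriques surface, or in the cotangent bundle of a curve. Then*
$$[T_f(a),T_{f'}(a')]=T_{\{f,f'\}_h}(aa'),\qquad h^2=K^2-c_2(\Omega_{C/S}),$$
*where powers of $h^2$ multiply the argument $aa'$.*

*For a single reduced locally planar projective curve, and for any constant family, such a structure always exists and $h^2=0$. Thus $(\mathbb Q[x,y],\{\,,\})\otimes A^*(C)$ acts on $\mathbb F_{\mathbb Q}$.*

The last statement removes the smoothness hypothesis from [P1, Corollary 0.2].

**Corollary D.** *Let $C$ be a complex integral locally planar projective curve of arithmetic genus $g$, with a chosen smooth point. Let $\mathrm{CH}_*(\bar J)_{\mathbb Q}=\bigoplus_n\mathrm{CH}^{(n)}_*$ be Rennemo's grading for its compactified Jacobian. The Poisson Lie algebra $(x,y)^2\subset\mathbb Q[x,y]$ acts on $\mathrm{CH}_*(\bar J)_{\mathbb Q}$, and $xy$ acts on $\mathrm{CH}^{(n)}_*$ by $n-g$. The $j$-th power of the operator attached to $x^2$ is an isomorphism*
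$$\mathrm{CH}^{(g-j)}_i\xrightarrow{\ \sim\ }\mathrm{CH}^{(g+j)}_{i+j}.$$

For smooth curves an action of this Lie algebra is due to Polishchuk [P2]. For singular curves the symmetry was known in cohomology [MY, Y].

We do not treat nonreduced fibres, and for general $f$ we prove (2) only rationally.

The proofs borrow three ideas: Rennemo's passage to a versal family [R], Nakajima's dimension argument for commutators [Na], and Neguţ's use of correspondences between nested Hilbert schemes [Ne].

## 2. The operators

### Versal families

Call a planar family $\mathcal C\to B$ *versal* if $B$ is smooth and, at each point, maps formally smoothly to the deformations of the fibre. Write $d=\dim B$.

Every planar family is a pullback of a versal one. Indeed, embed $C$ in $\mathbb P^N\times S$ so that $H^1(\mathcal O(1))$ vanishes on the fibres. Take for $B$ the relevant component of the open subscheme of $\mathrm{Hilb}(\mathbb P^N)$ of reduced locally planar curves with this vanishing. Then $H^1(T_{\mathbb P^N})$ vanishes on each fibre, so abstract deformations lift to embedded ones. Abstract deformations of reduced local complete intersection curves are unobstructed, so $B$ is smooth.

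Put $H_n=\mathcal C^{[n]}$. Let $Y_n$ parametrize pairs $Z\subset Z'$ of lengths $n$ and $n+1$ in a fibre. The *marked point* $p$ of such a pair is the support of $I_Z/I_{Z'}$. Let $H$ and $Y$ be the disjoint unions over $n$.

### The plane model

We use the following standard reduction (compare [S, R]). Let $\Pi$ be a finite subset of a fibre. The completion of $\mathcal C/B$ along $\Pi$ is a versal deformation of the multigerm of the fibre at $\Pi$. By finite determinacy, the same multigerm occurs on an affine plane curve. The family of all plane curves of sufficiently large degree is also versal for it.

The two formal families are therefore isomorphic after multiplying their bases by smooth formal discs. Consider a moduli space of points and finite subschemes of bounded length in the fibres. Its smoothness, and its local dimension minus the dimension of the base, can then be computed in the family of all plane curves of large degree. In that family, containing a given subscheme of length $l$ imposes $l$ independent linear conditions.

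In the plane model, $H_n$ and $Y_n$ are vector bundles over $(\mathbb A^2)^{[n]}$ and $(\mathbb A^2)^{[n,n+1]}$. These are smooth and irreducible of dimensions $2n$ and $2n+2$ (see [C]). Hence, for any versal family,

* $H_n$ and $Y_n$ are smooth of pure dimensions $d+n$ and $d+n+1$;
* the open set $Y_n^\circ$, where $p$ is a smooth point of its fibre, is dense.

### Correspondences

Let $M,M'$ be among the $H_n,Y_n$. A *correspondence from $M$ to $M'$ with $r$ labels* is a class in
$$\mathrm{CH}_*(M\times_BM'\times_B\mathcal C^r),$$
where $\mathcal C^r$ is the fibre power over $B$.

Correspondences are composed by refined intersection along the diagonal of the smooth middle variety, followed by proper pushforward [F, Chapters 6, 8, 16]. Labels are carried along, and keep their names when factors are reordered. If two classes have given closed supports, their composite is defined on the image of the fibre product of the supports.

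For any $S\to B$, the same formula gives a map $\mathrm{CH}_*(M_S)\to\mathrm{CH}_*(M'_S\times_SC^r)$, compatibly with composition. If $A$ has one label and $a\in A^*(C)$, we define $A(a)$ by capping with $a$ on the label and pushing forward to $M'_S$.

### The definition

A smooth point of a fibre is a Cartier divisor, so it can be added to any finite subscheme. This identifies $Y_n^\circ$ with $H_n\times_B\mathcal C^{\rm sm}$, by $(Z,p)\mapsto(Z\subset Z+p)$. The map
$$\tau:Y_n^\circ\to Y^\circ_{n+1},\qquad(Z,p)\mapsto(Z+p,p),$$
is an isomorphism onto the Cartier divisor $\{p\in Z\}$. Let $\Gamma\subset Y$ be the closure of this divisor. We use the following correspondences.

* $I:H\to Y$ and $J:Y\to H$ are pullback and pushforward along $(Z\subset Z')\mapsto Z$.
* $x:Y_n\to Y_{n+1}$ is the closure of the graph of $\tau$, and $y$ is its transpose.
* $\delta:Y\to Y$ is the identity, with the marked point as its label.

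Any correspondence $Y\to Y$ supported on pairs with the same marked point commutes with $\delta$. Also $\delta\delta=\Delta_*\delta$, where $\Delta:\mathcal C\to\mathcal C^2$ is the diagonal. Define
$$P_w=J\,\delta\,w(x,y)\,I .$$

The operators $P_w(a)$ do not depend on $B$. Indeed, the Isom scheme of two versal families is smooth over both bases and receives a map from $S$. All the cycles above are compatible with smooth pullback.

For smooth points $p,q$ there is an equality of Cartier divisors
$$\{p\in Z+mq\}=\{p\in Z\}+m\{p=q\}.\tag{3}$$
Taking $m=1$ and restricting the line bundles to $q=p$ gives $\tau^*\Gamma=\Gamma-K$. Hence
$$xy=\Gamma,\qquad yx=\Gamma-K\qquad\text{on }Y^\circ,\tag{4}$$
where divisor classes act by multiplication.

If $\pi$ is smooth we may take $\mathcal C/B$ smooth, so that $Y=Y^\circ$. Then $J\delta\,\tau_*^m(\tau^*)^kI$ is Polishchuk's definition of $P_{m,k}$. Together with (4), this proves part 2 of Theorem A.

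## 3. Dimension estimates

We use the following facts, valid in any characteristic [BE]. For $l\ge1$, the punctual Hilbert schemes $(\mathbb A^2)_0^{[l]}$ and $(\mathbb A^2)_0^{[l-1,l]}$ are irreducible of dimension $l-1$. In both, the locus where the scheme of length $l$ is curvilinear is open and dense.

The *size* of $\xi\in H$ or $\xi\in Y$ at a point is the length there of its largest subscheme. A *configuration* consists of $\xi\in M$, $\xi'\in M'$ and distinct points $p_1,\dots,p_e$, all in one fibre, such that:

* the $p_i$ include the marked points of $\xi$ and $\xi'$, if they have any;
* the subschemes in $\xi$ and $\xi'$ agree outside the $p_i$.

Let $r$ be their common length outside the $p_i$. Let $l_i\le l_i'$ be the two sizes at $p_i$ in increasing order, and assume $l_i'\ge1$.

**Lemma 1.** *The configurations with given numerical data in which some $p_i$ is a singular point of the fibre form a set of dimension at most*
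$$d+r+\sum_i\max(l_i,1)-1.$$

*Proof.* Use the plane model. The common part moves in dimension $2r$ and imposes $r$ conditions on the curve. At $p_i$, the point and the two punctual objects move in dimension $2+(l_i'-1)+\max(l_i-1,0)$. A largest subscheme $Z_i$ at $p_i$ imposes $l_i'$ conditions. Without the singularity condition, this gives the bound $d+r+\sum\max(l_i,1)$.

Now let $p_i$ be singular. The locus where $Z_i$ is not curvilinear has smaller dimension. If $Z_i$ is curvilinear, it does not contain $V(\mathfrak m_{p_i}^2)$, while the curve does. This imposes at least one more condition. In both cases the bound drops by one. ∎

Let $\Theta_n\subset Y_n\times_BY_n$ be the set of pairs that have the same marked point $p$ and agree outside $p$. Let $W^\circ\subset\Theta_n$ consist of the pairs $(Z\subset Z')$, $(Z\subset Z'')$ for which $p$ is a node, $Z$ is reduced and contains $p$, the other points of $Z$ are smooth, and $Z'\ne Z''$. Let $W$ be the closure of $W^\circ$.

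**Lemma 2.** *The set $W$ has pure dimension $d+n$, or is empty. The rest of the locus in $\Theta_n$ where $p$ is singular has smaller dimension.*

*Proof.* Use the plane model. Both sizes at $p$ equal some $l\ge1$, and $r=n+1-l$. Let $\lambda$ be the length of the union of $V(\mathfrak m_p^2)$ with the two punctual schemes of length $l$. An $s$-dimensional stratum of pairs of punctual objects with constant $\lambda$ contributes dimension $d+r+2+s-\lambda$.

For $l=1$ this is $d+n-1$. For $l=2$ we have $s=2$ and $\lambda=3$. This gives an irreducible locus of dimension $d+n$, in which $W^\circ$ is open and dense.

For $l\ge3$ we need $s-\lambda\le l-4$. There are three cases.

* Both schemes are curvilinear, with different tangents. Then $s\le2l-2$ and $\lambda\ge2l-1$.
* The first case fails, but one scheme is curvilinear. Then $s\le2l-3$ and $\lambda\ge l+1$.
* Neither is curvilinear. Then $s\le2l-4$ and $\lambda\ge l$.

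The inequality holds in each case. ∎

## 4. Proof of Theorem A

For $m\ge1$, let $E_m:Y_n\to Y_{n+m}$ be the correspondence with label $q$ given by the closure of
$$\{((Z,p),(Z+mq,p),q):\ p,q\text{ smooth}\}.$$
It has dimension $d+n+2$ and commutes with $\delta$.

**Proposition 3.** *With integer coefficients,*
$$E_mI=IP_{x^m},\qquad JE_m=P_{x^m}J,\qquad E_mx=xE_m,\qquad yE_m-E_my=m\,\delta\,x^{m-1}.$$

*Proof.* In each identity, all terms are supported on the set $\Theta$ defined by three conditions. Source and target agree outside the marked point $p$ and the label $q$. They have the same marked point if both lie in $Y$. The zero-cycle of the largest subscheme changes as in the table below.

These conditions are closed. For the first, this is because it says $I_Z(I_pI_q)^N\subset I_{\tilde Z}$ and conversely, for $N$ large. So they pass to the closures defining $x$ and $E_m$, and then to composites.

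| Identity | Source | Change | Dimension of the classes | Bound for $\dim(\Theta\setminus\Theta^\circ)$ |
|---|---|---|---|---|
| first | $H_n$ | $mq+p$ | $d+n+2$ | $d+n+1$ |
| second | $Y_n$ | $mq-p$ | $d+n+2$ | $d+n+1$ |
| third | $Y_n$ | $mq+p$ | $d+n+2$ | $d+n+1$ |
| fourth | $Y_n$ | $mq-p$ | $d+n+1$ | $d+n$ |

Here $\Theta^\circ\subset\Theta$ is the open set where $p$ and $q$ are both smooth.

The last column follows from Lemma 1, applied to the set $\{p,q\}$. The number $r+\sum\max(l_i,1)$ is at most the total size of the source plus the number of these points at which the source is empty. In the first row this is at most $n+2$. In the other rows the source has total size $n+1$ and is nonempty at $p$. So the number is at most $n+1$ if $p=q$, and at most $n+2$ if $p\ne q$. In the fourth row with $p\ne q$, the size of the target at $p$ is positive and one less than that of the source. This improves $n+2$ to $n+1$.

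By the localization sequence, it now suffices to prove the identities on $\Theta^\circ$. There $P_{x^m}$ is the graph of $(Z,q)\mapsto Z+mq$. The two sides of the first three identities are the graphs of the maps sending $(Z,p,q)$ to
$$(Z+mq,p),\qquad Z+mq,\qquad(Z+mq+p,p),$$
respectively.

Finally, $yE_m$ is the image of the divisor $\{p\in Z+mq\}$ under
$$(Z,p,q)\mapsto((Z,p),(Z+mq-p,p),q).$$
By (3), this image is $E_my+m\,\delta\,x^{m-1}$. ∎

Say that $u\in\mathbb Q\langle x,y\rangle$ *realizes* a derivation $D$ if there is a correspondence $A:Y\to Y$ with one label, commuting with $\delta$, such that
$$AI=IP_u,\qquad JA=P_uJ,\qquad[A,x]=\delta\,D(x),\qquad[A,y]=\delta\,D(y).$$

**Lemma 4.** *If $u$ realizes $D$, then $[P_u,P_w]=\Delta_*P_{Dw}$ for all $w$. If also $u'$ realizes $D'$, then $Du'$ realizes $[D,D']$.*

*Proof.* The Leibniz rule gives $[A,w]=\delta\,Dw$. Hence
$$[P_u,P_w]=J\,\delta\,[A,w]\,I=J\,\delta\delta\,(Dw)\,I=\Delta_*P_{Dw}.$$

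Let $\bar A$ be $A$ with its label forgotten, and put $A''=[\bar A,A']$. It commutes with $\delta$. The first assertion gives $A''I=IP_{Du'}$ and $JA''=P_{Du'}J$. The Jacobi identity gives $[A'',w]=\delta\,[D,D']w$. ∎

Proposition 3 says that $x^m$ realizes $D_{x^m}$. Transposition exchanges $I$ with $J$ and $x$ with $y$, and reverses products. So the transposed identities say that $y^m$ realizes $D_{y^m}$. The first part of Lemma 4 involves no division, so (2) holds integrally for these $f$.

Let $\rho=\frac12D_{y^2}$, the derivation with $x\mapsto y$ and $y\mapsto0$. Symmetrization commutes with linear substitutions, so $\rho\hat f=\widehat{y\partial_xf}$. Evaluating on $x$ and $y$ then gives $[\rho,D_f]=D_{y\partial_xf}$. By Lemma 4, the set of $f$ for which $\hat f$ realizes $D_f$ is a vector space stable under $y\partial_x$.

This space contains all $x^m$ with $m\ge1$, and hence all nonconstant monomials. It also contains $1$, because $D_yx=1$ realizes $[D_y,D_x]=0$. Thus, for all $f$ and $w$,
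$$[T_f,P_w]=\Delta_*P_{D_fw}.\tag{5}$$
Inserting $a$ and $a'$ in the two labels gives (2). ∎

## 5. The commutator of $x$ and $y$

### Planar structures extend to a versal family

Let $\Omega\to\Omega_{C/S}$ be a planar structure. The sheaf $\Omega_{C/S}$ has a two-term locally free resolution that stays exact on fibres. So the kernel $L$ is a line bundle. Choose a surjection $\mathcal E=\mathcal O(-e)^{\oplus s}\to\Omega$, with $e$ so large that $\Omega_{C/S}(e)$ and $L(e)$ have no $H^1$ on fibres.

Start with a versal family over $B$ carrying $\mathcal O(1)$, and shrink $B$ so that the first vanishing holds. Surjections from $\mathcal E$ to the sheaf of differentials of a fibre form an open subset $B_1$ of a vector bundle over $B$. The universal kernel $G$ is locally free.

Let $B_2\to B_1$ parametrize invertible quotients $G\to L'$, with kernel $G'$, such that $H^1(L'(e))=0$ and $\mathcal E/G'$ is locally free. This is open in a Quot scheme. Its obstruction space $H^1(G'^\vee\otimes L')$ is a quotient of $H^1(\mathcal E^\vee\otimes L')=0$. So $B_2\to B$ is smooth. The planar structure $\mathcal E/G'$ over $B_2$ pulls back to the given one under the evident map $S\to B_2$.

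### The product $\star$

We may therefore assume that $\Omega$ is defined on $\mathcal C$. The conormal sheaf of $\Delta$ is $\Omega_{\mathcal C/B}$. So the normal cone of any base change of $\Delta$ embeds in the pullback of $\Omega^\vee$. Specializing to the cone and intersecting with the zero section gives a bivariant class $\Delta^!$ of codimension two [M].

This class satisfies $\Delta^!\Delta_*=c$. It is invariant under exchanging the two factors, since the exchange acts on the conormal sheaf by $-1$. Over $\mathcal C^{\rm sm}$, the excess formula gives $\Delta^!=(K-\kappa)\Delta^*$.

For correspondences with one label, define $A\star A'=\Delta^!(AA')$. Put
$$\theta=xy-yx-\kappa.$$

**Proposition 5.** *On every versal family, $xy=\Gamma+[W]$ and $yx=\Gamma-K$. Given a planar structure,*
$$\Delta^!(\delta IJ\delta)=\delta\,(K-\kappa+[W])=\delta\theta.$$

*Proof.* All terms are classes of dimension $d+n$ on $\Theta_n$. Where $p$ is smooth, the identities follow from (4) and the excess formula. By Lemma 2, it remains to compute the multiplicities along $W^\circ$. This set is disjoint from the diagonal of $Y_n$.

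On the support of $x$, the source $(Z\subset Z')$ has target of the form $(Z'\subset Z'')$. We treat the three composites in turn.

*The composite $yx$.* A point of $W^\circ$ has $Z'\ne Z''$, so its two members have no common target under $x$. The multiplicity is $0$.

*The composite $xy$.* Up to smooth factors we may take $n=1$ and the family $uv=t$. A chart of $Y_1$ is
$$Z=(u,v),\qquad p=(u+z,\,v+\lambda z),\qquad v=-\lambda(u+z),$$
with coordinates $u,\lambda,z$. Here $\lambda$ is the slope of the line containing $Z'$. The correspondence $x$ is the divisor $\Gamma=\{z=0\}$, mapping to $Y_0=\mathcal C$ by $(u,\lambda)\mapsto(u,-\lambda u)$. So $xy$ is the cycle
$$\{u=u',\ u(\lambda-\lambda')=0\}\subset\Gamma\times\Gamma.$$
It contains $W=\{u=u'=0\}$ with multiplicity $1$.

*The composite $IJ$.* This is the fibre product $Y_1\times_{H_1}Y_1=\{\lambda(u+z)=\lambda'(u+z')\}$. Where $\lambda\ne\lambda'$, it is smooth of the expected dimension, with coordinates $\lambda,\lambda',z,z'$. Equality of the two marked points has ideal $(z-z',\lambda z-\lambda'z')=(z,z')$. This defines $W$ as a reduced subscheme of codimension two. So $\Delta^!$ gives $W$ with multiplicity $1$. ∎

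Extend $P$ linearly over $\mathbb Q[\kappa,c]$, with these classes acting on the label. Since $\Delta^!$ is bivariant, it commutes with composition by unlabelled correspondences. Apply it to $P_uP_v=Ju(\delta IJ\delta)vI$ and to (5). We obtain
$$P_u\star P_v=P_{u\theta v},\qquad T_f\star P_w-P_w\star T_f=c\,P_{D_fw}.\tag{6}$$

**Example 6.** Take a versal family of nodal curves, and let $\Sigma\subset\mathcal C$ be the locus of nodes. The chart above shows that $\Gamma\subset Y_1$ is the blow-up $\sigma$ of $\mathcal C$ along $\Sigma$. It also shows that $\Gamma|_\Gamma=E-K$, where $E$ is the exceptional divisor. Since $y$ vanishes on $Y_0$, Theorem A and Proposition 5 give
$$[P_{y^3}(1),P_{x^3}(1)]\,[B]=3P_{y^2x^2}(1)[B]=3\pi_*\sigma_*\big((E-2K)(E-K)\big)=6\pi_*K^2-3\pi_*[\Sigma].$$
The right side of (1) would give $6\pi_*K^2$. The difference is nonzero on any Lefschetz pencil with a singular fibre.

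## 6. Proofs of Theorem B and Corollary C

Let $R=\mathbb Q[\kappa,c]\langle x,y\rangle$, with the second associative product $u\star v=u\theta v$. Let $\mathfrak a$ be the two-sided ideal of the nonunital $\mathbb Q[\kappa,c]$-algebra $(R,\star)$ generated by the elements
$$\hat f\star w-w\star\hat f-c\,D_fw .$$
By (6), $P$ is a $\star$-homomorphism that kills $\mathfrak a$.

**Step 1: ordered products span.** We claim that the products $\hat f_1\star\dots\star\hat f_r$, with monomials $f_1\le\dots\le f_r$, span $R/\mathfrak a$.

A word of length $n$ differs from its symmetrization by a combination of elements $u(xy-yx)v=u\star v+\kappa\,uv$, where $uv$ has length $n-2$. By induction, it is a combination of products $\hat f_1\star\dots\star\hat f_r$ of degree at most $n$ in $x,y$. Modulo $\mathfrak a$, exchanging two adjacent factors changes such a product by an element of degree at most $n-4$. A second induction on $n$ proves the claim.

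In particular, we can choose polynomials $\gamma$ such that
$$D_f\hat f'\equiv\sum\gamma_{f,f'}^{f_1\dots f_r}\;\hat f_1\star\dots\star\hat f_r\pmod{\mathfrak a}.\tag{7}$$
Applying $P$ and using (2) gives the geometric identity of Theorem B.

**Step 2: the Dunkl model.** Substitute $\kappa=\varepsilon_1+\varepsilon_2$ and $c=\varepsilon_1\varepsilon_2$. For $w\in R$, put $S_w=\sum_iw(x_i,y_i)$.

The $y_i$ commute, and $[S_{y^2},x_1]=-2\varepsilon_1y_1$ [D]. Directly from the definition, $[S_{x^m},y_1]=\varepsilon_1mx_1^{m-1}$. So the identity
$$[S_{\hat f},w(x_1,y_1)]=-\varepsilon_1(D_fw)(x_1,y_1)\tag{8}$$
holds for $f=x^m$ and $f=y^2$. Taking commutators with $S_{y^2}$, as at the end of §4, proves it for all $f$.

Next, $[y_1,x_1]=-\varepsilon_1+\varepsilon_2\sum_{j\ne1}s_{1j}$. Hence $\theta(x_1,y_1)=-\varepsilon_2\sum_{j=1}^Ns_{1j}$, with $s_{11}=1$. It follows that $S_{u\theta v}=-\varepsilon_2S_uS_v$ on symmetric polynomials.

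Thus $w\mapsto-\varepsilon_2S_w$ takes $\star$ to composition. By (8), it kills $\mathfrak a$ and sends $c\,D_f\hat f'$ to $[t_f,t_{f'}]$. Applying it to (7) gives the first identity of Theorem B.

**Step 3: uniqueness.** Specialize to $\varepsilon_2=-\varepsilon_1=h$, and let $V=\prod_{i<j}(x_i-x_j)$. Since $V$ is harmonic, on symmetric polynomials we have
$$S_{y^2}=h^2\Big(\sum_i\partial_i^2+2\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}\Big)=V^{-1}\Big(\sum_i(h\partial_i)^2\Big)V.$$
Repeated commutators of this operator with $S_{x^m}$ give, for all $f$,
$$t_f=-h\,V^{-1}\Big(\sum_i\hat f(x_i,h\partial_i)\Big)V.\tag{9}$$

Set $h=1$, and suppose a nontrivial linear relation among the ordered products $t_{f_1}\cdots t_{f_r}$ holds for all $N$. A differential operator with rational function coefficients is determined by its action on symmetric polynomials. So we may conjugate by $V$ and take the top symbol for the total degree in the $x_i,\partial_i$.

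This gives a nontrivial polynomial relation among $N$ and the power sums $\sum_if(x_i,\xi_i)$, for nonconstant monomials $f$. It holds for all $N$. That is impossible, because any finitely many of these power sums are algebraically independent for large $N$.

So the ordered products, taken for all $N$ at once, are linearly independent at $h=1$. Their matrix entries are polynomial in the parameters. Hence they are also independent over $\mathbb Q[h]$ and over $\mathbb Q[\varepsilon_1,\varepsilon_2]$. This completes the proof of Theorem B. ∎

**Proof of Corollary C.** By (9), $[t_f,t_{f'}]=-h^2\,t_{\{f,f'\}_h}$ when $\kappa=0$ and $c=-h^2$. By independence over $\mathbb Q[h]$, the polynomials $\gamma(0,c)$ vanish for $r\ge2$. For $r=1$ they are the coefficients of the Moyal bracket with $h^2=-c$.

If $\det\Omega$ is torsion, then rationally $\kappa=0$ and $c_1(L)=-K$. The Whitney formula gives $c=c_2(\Omega_{C/S})-K^2$. This proves the first assertion.

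Now let $C$ be a single curve. The map
$$\operatorname{Ext}^1(\Omega_C,\omega_C^{-1})\to H^0\big(\mathcal Ext^1(\Omega_C,\omega_C^{-1})\big)$$
is surjective, because $H^2$ vanishes on a curve. The sheaf on the right is supported at the singular points. At each of them it is cyclic, generated by the class of the local conormal sequence $0\to\mathcal O\to\mathcal O^2\to\Omega_C\to0$.

Lifting these generators gives an extension $0\to\omega_C^{-1}\to\Omega\to\Omega_C\to0$ with $\Omega$ locally free and $\det\Omega$ trivial. (This is a first-order algebraic analogue of the embedding of $C$ in a symplectic surface in [X, Proposition 5.1].) Finally, $c_2(\Omega)=0$, as can be checked on the normalization of $C$. Constant families follow by pullback. ∎

## 7. Proof of Corollary D

Let $p_0$ be the chosen smooth point, and let $i:C^{[n]}\to C^{[n+1]}$ add $p_0$. Rennemo proves the following [R, Theorem 1.2, Lemma 3.2, and §1.3.2 for Chow groups]. There is a bigraded subspace $U\subset\mathbb F_{\mathbb Q}$ such that:

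* $\mathbb F_{\mathbb Q}=U\otimes\mathbb Q[t,u]$, with $i_*=t$ and $i^!=\partial/\partial u$;
* the Abel–Jacobi map identifies $U$ with $\mathrm{CH}_*(\bar J)_{\mathbb Q}$;
* the part $U_n$ lying on $C^{[n]}$ vanishes for $n>2g$.

By definition, $\mathrm{CH}_*^{(n)}$ is the image of $U_n$.

Capping with $[p_0]$ confines the marked point to $p_0$, where $x$ and $y$ act as $i_*$ and $i^!$. Hence $T_f([p_0])=f(t,\partial/\partial u)$. These operators make $\mathbb F_{\mathbb Q}$ a module over the ring $O=\mathbb Q[x,y]$.

Let $\mathfrak m=(x,y)$. The Lie algebra $\mathfrak m^2$ acts on $O$ by Poisson brackets and preserves $\mathfrak m$. It acts on $\mathbb F_{\mathbb Q}$ by $f\mapsto T_f(1)$. By Corollary C,
$$[T_f(1),T_{f'}([p_0])]=T_{\{f,f'\}}([p_0]),$$
so the two actions are compatible with the module structure. Therefore $\mathfrak m^2$ acts on the bar complex, and hence on $\operatorname{Tor}^O_1(O/\mathfrak m,\mathbb F_{\mathbb Q})$. The Koszul complex identifies this group with $U\cdot e_y$, where $e_y$ is the Koszul generator for $y$. This gives the action on $\mathrm{CH}_*(\bar J)_{\mathbb Q}$.

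It remains to compute weights. The projection $W\to H\times_BH$ has positive-dimensional fibres, so $J[W]I=0$. The classes $\Gamma$ and $K$ have degrees $n$ and $2g-2$ on the general fibre of $Y_n\to H_n$. By Proposition 5, $T_{xy}(1)$ therefore acts on $\mathrm{CH}_*(C^{[n]})_{\mathbb Q}$ by $n+1-g$.

Grade by (number of points, dimension). Then $x,y\in O$ have bidegrees $(1,0)$ and $(-1,-1)$, and $\{xy,\cdot\}$ is the operator of the first degree. So $xy$ acts on $U_n\cdot e_y$ by $(n+1-g)-1=n-g$. Both $T_{x^2}(1)$ and $\{x^2,\cdot\}$ have bidegree $(2,1)$.

The elements $x^2/2$, $xy$, $-y^2/2$ form an $\mathfrak{sl}_2$-triple, with weights on $U$ in $[-g,g]$. So $U$ is a sum of finite-dimensional representations. The $j$-th power of the raising operator is therefore an isomorphism from weight $-j$ to weight $j$. ∎
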